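# Identity Concealment Games: The Price of Learning to Blend In

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an identity concealment game, a hostile player must reach a target while staying close, in Kullback–Leibler (KL) divergence, to an average player. We study how many runs of the average player it must observe to learn a policy that is $\varepsilon$-optimal against an unknown opponent and loses with probability at most $\lambda$. For games with $S$ states and equilibrium value at most $v$, we show that
$$\tilde O\big(Se^{K}/\lambda\big)\ \text{ runs suffice, where }\ K=\max_{\mu\ge v}\ \mu\log\frac{v}{\mu\lambda+\varepsilon}\le\frac{v}{e\lambda}.$$
The previous bound had the exponent $2(v+\log2+\varepsilon)/\lambda$ and required a contraction assumption. The new bound needs no such assumption, holds even for $\varepsilon=0$, and does not depend on the number of actions or the length of the runs. A lower bound shows that it is optimal up to logarithmic factors and powers of $v/\lambda$ once $S\ge K\ge2\log(v/\lambda)+17$. We also show how to learn without any risk of losing, and prove that this requires a bound that depends on more than $S$ and $v$.

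## 1 Introduction

An agent that wants to pass for an ordinary user cannot probe its opponent, since probing is itself unusual. It can only watch how the opponent treats ordinary users. The situations that matter to the agent, however, may be ones that ordinary users almost never create.

Karabag, Ornik, and Topcu [1] modeled this difficulty with *identity concealment games*. A hostile player has a reachability objective and pays the KL divergence between its behavior and that of an average player. They proved that an equilibrium exists, with value $v^*$. They also gave an algorithm that learns from runs of the average player and, with probability $1-\delta$, returns a policy that is $\varepsilon$-optimal and loses with probability at most $\lambda$. By [1, Proposition 2], it suffices to collect
$$\tfrac12e^{2w}\log\frac4\delta+2Se^{w}m\ \text{ runs},\qquad w=\frac{v^*+\log2+\varepsilon}{\lambda}.\tag{1}$$
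Here $m$ is of order $c_{\max}^2L^4(A+\log(S/\delta))/((1-\beta)^4\varepsilon^2)$, where $A$ is the number of actions and $c_{\max}$ is the largest stage payoff. The constants $L$ and $\beta$ come from a contraction assumption on the learned policy.

We determine the exponent of this problem exactly. Let $v\ge v^*$ and $\kappa=v/\lambda$. Under the conditions of Propositions 1 and 3, the optimal number $n^*$ of runs satisfies
$$\Omega\!\left(\frac{S\,e^{(1-3/S)K}}{\lambda\kappa^{3}}\right)\le n^*\le O\!\left(\frac{S\,e^{K}}{\lambda}\,\kappa^2\log\frac{2S\kappa}{\delta}\right).$$
The exponent $K$ is smaller than $2w$ by a factor of more than $2e$, and the parameters $A$, $c_{\max}$, $L$, $\beta$, and $1/\varepsilon$ disappear. If $\varepsilon\le v/2$ and $\lambda\le1/4$, then $\kappa\le14K$, so the powers of $\kappa$ are polylogarithmic in the bounds themselves.

Our algorithm lets the player give up at a price $\mu$, solves a penalized empirical model for several prices, and mixes the results with the equilibrium policy. The main step of the analysis is a sharp inequality for the cost of giving up before the player moves beyond the reach of the data.

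## 2 Related Work

The closest work is [1], whose model and learning problem we adopt. We know of no later improvement of (1). Offline learning with a KL objective has since been studied for bandits [2], Markov decision processes [3], and Markov games [4]. Liu [3] treats discounted problems with data from the reference policy. That paper obtains bounds without a coverage assumption, and a lower bound in which a chain of states precedes many independent subproblems. Our lower bound has the same layout. The bounds in [3] depend on the horizon and the number of actions, and do not cover a reachability constraint. We, on the other hand, have no discount and assume only a bound on the equilibrium value.

Sample sizes exponential in a KL divergence are known from importance sampling [5]. For approximate rejection sampling to accuracy $\lambda$, about $e^{KL/\lambda}$ samples suffice [6]. Our exponent is smaller because a player who gives up also stops paying. The resulting trade-off is that of randomized ski rental [7], and Lemma 1 is a likelihood-ratio version of that argument.

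Our statistical analysis uses the two-fold subsampling of Li et al. [8] and the absorbing-state construction of Agarwal et al. [9]. Zurek and Chen [10] also exploit monotonicity in this construction. We use monotonicity to avoid discretizing the absorbed value, and hence to avoid any dependence on the horizon. For other horizon-free and nearly horizon-free results, see [11, 12].

## 3 Preliminaries

### 3.1 Identity Concealment Games

A game has a finite set $\mathcal S$ of $S$ states, finite and possibly state-dependent action sets, a known transition function $\mathcal P(s,a,b,s')$, an initial state $s_0$, and a set $\mathcal S^R$ of absorbing winning states. Players 1 and 2 choose actions $a$ and $b$ simultaneously and observe the history $h_t$. As in [1], the average player's policy $\pi^{\mathsf{Av}}$ is known, is stationary, and gives positive probability to every available action.

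Let $c_s(p)=KL(p\,\|\,\pi^{\mathsf{Av}}(s))$. The objective of Player 1 is
$$C(\pi,\pi^2)=\mathbb E\sum_{t\ge0}c_{s_t}(\pi(h_t)).$$
It equals the KL divergence between the laws of the run under $(\pi,\pi^2)$ and $(\pi^{\mathsf{Av}},\pi^2)$. Drawing a policy at random before the game is equivalent to using a single history-dependent policy. By convexity, the objective of this *mixture* is at most the average of the objectives.

A policy is *winning* if it reaches $\mathcal S^R$ almost surely against every opponent. By [1, Proposition 1 and the remark following it], there is a winning policy $\pi^*$ with $C(\pi^*,\pi^2)\le v^*$ for all $\pi^2$.

Let $\mathcal S^+$ be the set of states from which a winning policy exists, and let $\mathcal T=\mathcal S^+\setminus\mathcal S^R$. An action is *safe* if all its possible successors lie in $\mathcal S^+$. A winning policy almost surely uses only safe actions, since otherwise Player 2 could force an exit from $\mathcal S^+$ with positive probability. We write $\mathcal D_s$ for the set of distributions on the safe actions at $s$.

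### 3.2 Sample Runs

Player 2 follows an unknown stationary policy $\sigma$. For a function $U$ on $\mathcal S$, define
$$E_{s,p}U=\sum_{a,b,s'}p(a)\,\sigma(s,b)\,\mathcal P(s,a,b,s')\,U(s').$$
We stop each sample run of $(\pi^{\mathsf{Av}},\sigma)$ when it leaves $\mathcal T$. This happens almost surely, because $\mathcal S^R$ is reachable from every state of $\mathcal T$. For a stopped run, let $r_s$ be the probability of visiting $s\in\mathcal T$ and $d_s$ the expected number of visits. Let $\ell_0$ be the probability that it ends outside $\mathcal S^R$.

We repeatedly use the Gibbs formula
$$\min_p\Big[KL(p\|q)+\sum_ap(a)Q_a\Big]=-\log\sum_aq(a)e^{-Q_a}.\tag{2}$$

## 4 Problem Statement

Fix $v\ge v^*$. Let $V\le v$ be the infimum of $C(\pi,\sigma)$ over winning policies $\pi$. The following is [1, Problem 2].

**Problem 1.** Using $n$ independent runs of $(\pi^{\mathsf{Av}},\sigma)$, output a policy $\pi$ that, with probability at least $1-\delta$, satisfies
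$$C(\pi,\sigma)\le V+\varepsilon\quad\text{and}\quad{\Pr}^{\pi,\sigma}(\text{reach }\mathcal S^R)\ge1-\lambda.$$

Let $n^*$ be the least $n$ for which some algorithm solves Problem 1 for all games with at most $S$ states and $v^*\le v$, and all stationary $\sigma$.

Two cases need no data. First, the data processing inequality gives
$$V\ge-\log(1-\ell_0)\ge\ell_0,\tag{3}$$
so $\pi^{\mathsf{Av}}$ is a solution if $v\le\lambda$. Second, if $\varepsilon\ge(1-\lambda)v$, the mixture of $\pi^{\mathsf{Av}}$ and $\pi^*$ with weights $\lambda$ and $1-\lambda$ is a solution. Except when discussing $\lambda=0$, we therefore assume $0<\lambda<v$ and $0\le\varepsilon<(1-\lambda)v$. Define
$$\kappa=\frac v\lambda,\qquad K=\max_{\mu\ge v}\ \mu\log\frac{v}{\mu\lambda+\varepsilon}.$$
Then $0<K\le\kappa/e$, with equality on the right if $\varepsilon=0$ and $\lambda\le1/e$. If $\varepsilon\le v/2$ and $\lambda\le1/4$, the choice $\mu=\kappa/4$ gives $K\ge\kappa/14$.

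## 5 Offline Learning with the Optimal Exponent

### 5.1 The Algorithm and Its Guarantee

Let $C_1\ge10$ be the absolute constant of Lemma 6 in the appendix, and set
$$\iota=\log\frac{20S\kappa}{\delta},\qquad\eta=\frac1{100\kappa},\qquad\Lambda=\frac{C_1\iota}{\eta^2},\qquad k=\Big\lceil\frac{40e^{K+3}S\Lambda}{\lambda}\Big\rceil.$$

**Algorithm 1.** The input is three batches of $k$ runs each.

1. Let $\mathcal K$ be the set of states of $\mathcal T$ visited by at least $40\iota$ runs of the first batch. For $s\in\mathcal K$, let $m_s$ be one third of the number of visits to $s$ in that batch, rounded up. Let $\hat\ell_0$ be the fraction of its runs that end outside $\mathcal S^R$.

2. Define $\hat E_{s,p}$ as $E_{s,p}$ with $\sigma(s)$ replaced by the empirical distribution of Player 2's first $m_s$ actions at $s$ in the second batch. Define $\hat E'_{s,p}$ likewise from the third batch. If there are too few actions, output $\pi^*$.

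3. For each $\mu\in\{2,\dots,\lceil\kappa\rceil\}$, put $\beta_s=\mu\Lambda/m_s$. Let $U_\mu$ be the least nonnegative solution of
$$U(s)=\begin{cases}0,&s\in\mathcal S^R,\\ \min\big\{\mu,\ \beta_s+\min_{p\in\mathcal D_s}[c_s(p)+\hat E_{s,p}U]\big\},&s\in\mathcal K,\\ \mu,&\text{otherwise.}\end{cases}$$
Let $p_\mu(s)$ be the minimizing distribution, and let $\mathcal C_\mu=\{s\in\mathcal K:U_\mu(s)<\mu\}$. The policy $\pi_\mu$ follows $p_\mu$ until it first leaves $\mathcal C_\mu$, and follows $\pi^{\mathsf{Av}}$ afterwards.

4. Let $\hat\ell_\mu$ be the probability that $\pi_\mu$ leaves $\mathcal C_\mu$ at a non-winning state, computed in the model $\hat E'$.

5. Form a list of candidates, each with a cost label $\bar c$ and a loss label $\bar\ell$:
   - $\pi^*$, with $(\bar c,\bar\ell)=(v,0)$;
   - $\pi^{\mathsf{Av}}$, with $(\bar c,\bar\ell)=(0,\hat\ell_0+\lambda/2)$;
   - each $\pi_\mu$ such that $U_\mu(s_0)\le v$, with $\bar c=U_\mu(s_0)-\mu\hat\ell_\mu+12\eta v$ and $\bar\ell=\hat\ell_\mu+8\eta v/\mu$.

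6. Output the mixture of candidates that minimizes the average of $\bar c$, subject to the average of $\bar\ell$ being at most $\lambda$.

**Proposition 1.** *Algorithm 1 solves Problem 1. Hence*
$$n^*\le3k=O\Big(\frac{Se^K}{\lambda}\,\kappa^2\log\frac{2S\kappa}{\delta}\Big),$$
*with an absolute implied constant.*

We prove the proposition through five lemmas. The first explains the exponent. Roughly $e^z$ runs cover the histories whose likelihood ratio against the average player is below $e^z$. Lemma 1 shows that a player who may give up at price $\mu$ can stay within this range at a multiplicative cost of $(1-e^{-z/\mu})^{-1}$. The resulting gap, at most $ve^{-z/\mu}$, must be covered by the allowance $\varepsilon+\mu\lambda$. The least $z$ for which this holds for all $\mu\ge v$ is $K$.

**Lemma 1.** *Let $\mu>0$, $\mathcal K\subseteq\mathcal T$, and $b:\mathcal K\to[0,\infty)$. Suppose that $U:\mathcal S\to[0,\mu]$ vanishes on $\mathcal S^R$ and satisfies*
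$$U(s)\le b(s)+c_s(p)+E_{s,p}U\qquad(s\in\mathcal K,\ p\in\mathcal D_s).$$
*Then, for every $z\ge0$,*
$$(1-e^{-z/\mu})\,U(s_0)\le V+e^z\Big(\frac1\mu\sum_{s\in\mathcal K}d_sb(s)+\sum_{s\in\mathcal T\setminus\mathcal K}r_s\Big).$$

*Proof.* Let $\Theta$ be a random variable on $[0,e^z]$ with $\Pr(\Theta\le y)=(ye^{-z})^{1/\mu}$, and put $\psi(w)=\mathbb E\min(w,\Theta)$. This function is concave, with $\psi(0)=0$ and $\psi'(y)=\Pr(\Theta>y)$. Direct calculation gives
$$\psi\le\frac{e^z}{\mu+1},\qquad\psi(1)\ge1-e^{-z/\mu},\qquad\psi'(y)-\mu y\psi''(y)\le1\ \text{ a.e.}\tag{4}$$

We first prove a scalar inequality. For $w>0$ and $w'\ge0$, let $I$ be the interval between them. Taylor's formula gives
$$D(w',w):=w'\log\frac{w'}w-w'+w=\int_I\frac{|w'-y|}{y}\,dy,$$
$$B(w',w):=\psi(w)+\psi'(w)(w'-w)-\psi(w')=-\int_I|w'-y|\,\psi''(y)\,dy\ge0.$$
The first identity implies $D(w'\wedge\Theta,w\wedge\Theta)\le\int_I\mathbf 1_{y<\Theta}\,|w'-y|\,y^{-1}dy$. Since $D$ is jointly convex, Jensen's inequality yields
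$$D(\psi(w'),\psi(w))\le\int_I\psi'(y)\frac{|w'-y|}{y}\,dy.$$
Together with (4), this gives
$$D(\psi(w'),\psi(w))+\mu B(w',w)\le D(w',w).\tag{5}$$

Now fix a winning policy $\pi$, and let $W_t=\prod_{i<t}\pi(h_i,a_i)/\pi^{\mathsf{Av}}(s_i,a_i)$. Consider a history $h_t$ of positive probability under $(\pi,\sigma)$ that ends at $s\in\mathcal K$. Write $w=W_t>0$, and let $w_a$ be the value of $W_{t+1}$ after action $a$. Put $Q_a=E_{s,a}U$ and $x=U(s)-b(s)\le\mu$. Let $\langle\cdot\rangle$ denote the average over $a\sim\pi^{\mathsf{Av}}(s)$. Then $\langle w_a\rangle=w$, and $w_a=0$ for unsafe $a$.

By (2), the hypothesis says that $\langle\mathbf 1_{a\text{ safe}}\,e^{x-Q_a}\rangle\le1$. Fenchel's inequality gives
$$\psi(w_a)(x-Q_a)\le D(\psi(w_a),\psi(w))+\psi(w)\big(\mathbf 1_{a\text{ safe}}\,e^{x-Q_a}-1\big),$$
where both sides are zero for unsafe $a$. Also, $\psi(w)-\langle\psi(w_a)\rangle=\langle B(w_a,w)\rangle$. Using (5), we obtain
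$$\begin{aligned}\psi(w)x-\langle\psi(w_a)Q_a\rangle&=x\langle B(w_a,w)\rangle+\langle\psi(w_a)(x-Q_a)\rangle\\&\le\langle D(w_a,w)\rangle=w\,c_s(\pi(h_t)).\end{aligned}$$

Thus, with expectations under $(\pi^{\mathsf{Av}},\sigma)$,
$$\psi(W_t)U(s_t)\le\mathbb E[\psi(W_{t+1})U(s_{t+1})\mid h_t]+W_tc_{s_t}(\pi(h_t))+\psi(W_t)b(s_t).$$
This also holds trivially when $W_t=0$. Sum up to the exit time $\tau$ from $\mathcal K$, which is almost surely finite. As $\psi U$ is bounded,
$$\psi(1)U(s_0)\le C(\pi,\sigma)+\frac{e^z}{\mu+1}\sum_{s\in\mathcal K}d_sb(s)+\mathbb E[\psi(W_\tau)U(s_\tau)].$$
If $s_\tau\in\mathcal S^R$, then $U(s_\tau)=0$. If $s_\tau\notin\mathcal S^+$, then $W_\tau=0$. The last term is therefore at most $e^z\sum_{s\in\mathcal T\setminus\mathcal K}r_s$. Apply (4) and take the infimum over $\pi$. ∎

The remaining lemmas are proved in the appendix. Lemma 2 shows that the sample sizes follow the occupancy measure, however long the runs are.

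**Lemma 2.** *With probability at least $1-7Se^{-\iota}$, the following hold. Every $s\in\mathcal K$ has $m_s\ge kd_s/6$ and is visited at least $m_s$ times in each later batch. Every $s\in\mathcal T\setminus\mathcal K$ has $r_s\le80\iota/k$.*

Lemma 3 controls the estimation error for a value function computed from the same samples. It involves no union bound over actions.

**Lemma 3.** *For each $s\in\mathcal K$, let $\hat E_{s,p}$ be formed from a fixed number $m_s$ of draws from $\sigma(s)$, all independent. Let $T:[0,\infty)^{\mathcal S}\to[0,H]^{\mathcal S}$ be monotone, with $T(U+x)\le TU+x$ for constants $x\ge0$. Assume that each coordinate of $T$ depends on the data only through the draws at the corresponding state. Let $U$ be the least fixed point of $T$.*

*Fix $s\in\mathcal K$, $\eta\in(0,1]$, and an action distribution $q$. With probability at least $1-2e^{-\iota}$, every $p$ satisfies*
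$$|\hat E_{s,p}U-E_{s,p}U|\le\frac\eta H\,E_{s,p}(U-U(s))^2+\frac{C_1H\,(KL(p\|q)+\iota)}{\eta m_s}.\tag{6}$$

Let $\tau_\mu$ be the exit time of $\pi_\mu$ from $\mathcal C_\mu$. Under $(\pi_\mu,\sigma)$, define
$$\ell_\mu=\Pr(\tau_\mu<\infty,\ s_{\tau_\mu}\notin\mathcal S^R),\qquad Y_\mu=\mathbb E\sum_{t<\tau_\mu}\beta_{s_t}.$$
Lemma 4 bounds the empirical value from both sides.

**Lemma 4.** *Let $\eta\le1/4$ and $\Lambda\ge2C_1(\mu+\iota)/\eta$. Suppose that the conclusions of Lemma 2 hold, and that (6) holds for $U_\mu$ at all $s\in\mathcal K$ with $H=\mu$ and $q=\pi^{\mathsf{Av}}(s)$. Then $\mathbb E\tau_\mu<\infty$ and, for every $z\ge0$,*
$$C(\pi_\mu,\sigma)+\mu\ell_\mu+\tfrac12Y_\mu\le(1+4\eta)\,U_\mu(s_0),\tag{7}$$
$$(1-e^{-z/\mu})(1-2\eta)\,U_\mu(s_0)\le V+10e^zS\Lambda/k.\tag{8}$$

The term $Y_\mu$ in (7) certifies that $\pi_\mu$ stays where the data are plentiful. Its losing probability can therefore be estimated accurately. Let $L_\mu$ be the least fixed point of the map that equals $\min\{1,\hat E'_{s,p_\mu(s)}U\}$ on $\mathcal C_\mu$, $0$ on $\mathcal S^R$, and $1$ elsewhere. Then $\hat\ell_\mu=L_\mu(s_0)$.

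**Lemma 5.** *Under the hypotheses of Lemma 4, let $\Lambda=C_1\iota/\eta^2$ and $U_\mu(s_0)\le v$. Suppose that (6) holds for $L_\mu$ and $\hat E'$ at all $s\in\mathcal C_\mu$ with $H=1$ and $q=p_\mu(s)$. Then $|\hat\ell_\mu-\ell_\mu|\le8\eta v/\mu$.*

*Proof of Proposition 1.* For each batch and state, generate Player 2's actions in advance as an infinite list of independent draws. The $i$-th visit uses the $i$-th entry. This does not change the law of the data. Define $\hat E$ and $\hat E'$ from the first $m_s$ entries of the lists. On the event of Lemma 2, these are the estimates that the algorithm uses.

Conditionally on the first batch, Lemma 3 applies to each $U_\mu$. Conditionally also on the second collection of lists, it applies to each $L_\mu$. By (3), $\ell_0\le v$, so Bernstein's inequality gives
$$\Pr(|\hat\ell_0-\ell_0|>\lambda/2)\le2e^{-k\lambda/(10\kappa)}\le2e^{-\iota}.$$
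All these conclusions hold together with probability at least $1-(7S+4S\kappa+2)e^{-\iota}\ge1-\delta$. We work on this event. The parameter conditions of Lemma 4 hold because $\mu\le2\kappa$.

By (7) and Lemma 5, the labels of every candidate are upper bounds on its objective and its losing probability. The output thus loses with probability at most $\lambda$, and its objective is at most the value of the linear program in Step 6. That program is feasible because of $\pi^*$. By duality, its value is
$$\max_{\nu\ge0}\ \min_{\text{candidates}}\ \big[\bar c+\nu(\bar\ell-\lambda)\big].$$
It remains to find, for each $\nu$, a candidate for which the bracket is at most $V+\varepsilon$.

If $\nu\le1$, take $\pi^{\mathsf{Av}}$. The bracket is at most $\nu\ell_0\le V$. If $\nu\ge\kappa$, take $\pi^*$. The bracket is $v-\nu\lambda\le0$.

If $1<\nu<\kappa$, let $\mu=\lceil\nu\rceil$ and $x=\min\{v,U_\mu(s_0)\}$. Take $\pi_\mu$ if it is a candidate, and $\pi^*$ otherwise. The bracket is at most $x+20\eta v-\nu\lambda$. Inequality (8) with $z=K+3$ gives
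$$x\le V+xe^{-(K+3)/\mu}+2\eta v+\lambda/4.$$
We claim that $xe^{-K/\mu}\le\mu\lambda+\varepsilon$. For $\mu\ge v$, this follows from $x\le v$ and the definition of $K$. For $\mu<v$, we use $x\le\mu$ to get
$$xe^{-K/\mu}\le\mu e^{-K/v}\le\mu(\lambda+\varepsilon/v)\le\mu\lambda+\varepsilon.$$
Since $\mu(1-e^{-3/\mu})\ge3/2$ for $\mu\ge2$, it follows that $xe^{-(K+3)/\mu}\le\mu\lambda+\varepsilon-3\lambda/2$. Finally, $\eta v=\lambda/100$, so the bracket is at most
$$V+\varepsilon+\big(\mu-\nu-1.5+0.22+0.25\big)\lambda\le V+\varepsilon.\qquad∎$$

### 5.2 Learning without Risk of Losing

The bound (1) is infinite at $\lambda=0$. This case can be handled with one more parameter. Choose $\bar v\ge\max\{1,v\}$ so that, from every state of $\mathcal S^+$, some winning policy has objective at most $\bar v$ against every opponent. Such a finite $\bar v$ exists by [1, Lemma 1 and its proof].

**Proposition 2.** *For $\lambda=0$ and $0<\varepsilon<v$, Problem 1 can be solved with*
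$$O\big(S\,\bar v^3\varepsilon^{-1}(v/\varepsilon)^{\bar v+1}\log(2S/\delta)\big)\ \text{ runs.}$$

*Proof.* Run Steps 1–3 with the single price $\mu=\bar v$ and the parameters
$$\iota=\log\frac{20S}\delta,\quad\eta=\frac{\varepsilon}{24v\mu},\quad\Lambda=\frac{2C_1(\mu+\iota)}\eta,\quad z=1+\mu\log\frac v\varepsilon,\quad k=\Big\lceil\frac{40\mu e^zS\Lambda}\varepsilon\Big\rceil.$$
The hypotheses of Lemma 4 hold with probability at least $1-\delta$. If $U_\mu(s_0)>v$, output $\pi^*$. Otherwise, follow $p_\mu$ until leaving $\mathcal C_\mu$. The exit state lies in $\mathcal S^+$, and from there we follow a winning policy with objective at most $\mu$.

The output wins almost surely. By (7), its objective is at most $x+4\eta v$, where $x=\min\{v,U_\mu(s_0)\}$. By (8) and $e^{-1/\mu}\le1-1/(2\mu)$,
$$x+4\eta v\le V+\varepsilon e^{-1/\mu}+6\eta v+\frac{\varepsilon}{4\mu}\le V+\varepsilon.\qquad∎$$

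## 6 A Matching Lower Bound

We now show that no algorithm has a smaller exponent. In the hard game, Player 1 chooses between a costly fallback route and a chain of tolls. The chain is cheaper only for a player who knows what the opponent does at its end, and the average player rarely gets there.

**Proposition 3.** *If $S\ge15$, $\delta<1/2$, and $K\ge2\log\kappa+17$, then*
$$n^*\ge e^{-19}\,\frac{S\,e^{(1-3/S)K}}{\lambda\kappa^3}.$$

*Proof.* **Parameters.** Let $\mu$ attain the maximum in the definition of $K$. Since $K>0$, we have $\mu\le\kappa$. The derivative at the maximizer is nonpositive, so $K/\mu\le\mu\lambda/(\mu\lambda+\varepsilon)\le1$. Thus $\mu\ge2\log\mu+17$, which forces $\mu\ge23$. Put
$$\alpha=\frac v\mu\le1,\qquad\gamma=e^{-K/\mu}=\frac{\mu\lambda+\varepsilon}{v}\ge\frac1e,\qquad\theta=2\log\mu+15,\qquad A=\lceil4\mu\rceil,$$
$$J=\min\{\lfloor K-\theta\rfloor-1,\ \lfloor S/3\rfloor\},\qquad x=\frac{K-\theta}{J+1},\qquad M=S-J-5.$$
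Then $J\ge1$, $1\le x\le2+3K/S$, $x/\mu\le1/(J+1)$, and $M\ge S/3$.

**The game.** There is one absorbing winning state and one absorbing losing state. A *toll of size $y$* is a state with two actions, *go* and *stop*. The average player chooses *go* with probability $e^{-y}$, and *stop* leads to the losing state. The other states are as follows.

- From $s_0$, the game moves to a fork with probability $\alpha$, and to the winning state otherwise.
- At the fork, Player 1 chooses between states $f$ and $g_1$. The average player chooses uniformly.
- State $f$ is a toll of size $\mu-\log2$, where *go* wins.
- States $g_1,\dots,g_J$ are tolls of size $x$. After *go*, Player 1 wins with probability $x/\mu$. Otherwise the game moves to the next toll, or from $g_J$ to a uniformly random state among $y_1,\dots,y_M$.
- At $y_i$, both players choose from $\{1,\dots,A\}$, and the average player does so uniformly. Equal choices win, and unequal choices lead to $f$.

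Player 2 has a choice only at the states $y_i$, where it plays fixed actions $\sigma_i$. The route through $f$ shows that $v^*\le\alpha\mu=v$.

Consider the policy that takes the chain, always chooses *go*, and plays $\sigma_i$ at $y_i$. It is winning. With $\rho=(1-x/\mu)^J$, its objective gives
$$V\le\alpha\big(\log2+\mu(1-\rho)+\rho\log A\big).\tag{9}$$
Since $x/\mu\le1/(J+1)$, we also have $\rho\ge e^{-(J+1)x/\mu}=\gamma e^{\theta/\mu}$.

**A player who guesses badly fails.** Fix a policy $\pi$. Each $y_i$ is reached by a unique history. Let $\zeta_i$ be the probability that $\pi$ then plays $\sigma_i$, and let $\zeta$ be the average of the $\zeta_i$. Suppose that $\zeta\le1/\mu$.

Put $\nu=\mu+\log\mu$ and $u=\mu-2$. We bound the remaining objective plus $\nu$ times the losing probability by backward induction, using (2). At $f$, this quantity is at least
$$-\log(2e^{-\mu}+e^{-\nu})\ge\mu-1.$$
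Its average over the $y_i$ is therefore at least $(1-\zeta)(\mu-1)\ge u$. If the continuation after $g_j$ is worth at least $u$, then $g_j$ is worth at least
$$-\log\big(e^{-x-(1-x/\mu)u}+e^{-\nu}\big)=u-\log\big(e^{-2x/\mu}+e^{-2}/\mu\big)\ge u.$$
The last step uses $e^{-2x/\mu}\le e^{-2/\mu}\le1-1/\mu$. The fork is then worth at least $u$, and
$$C(\pi,\sigma)+\nu\,{\Pr}^{\pi,\sigma}(\text{lose})\ge\alpha(\mu-2).$$

If $\pi$ met both requirements of Problem 1, the left side would be at most $V+\varepsilon+\nu\lambda$. Substitute (9), use $\varepsilon+\mu\lambda=\alpha\mu\gamma$ and $\lambda\le\alpha\gamma$, and divide by $\alpha\gamma$. This gives
$$\frac\rho\gamma(\mu-\log A)\le\mu+\log\mu+\frac{2+\log2}{\gamma}\le\mu+\log\mu+8.$$
On the other hand, $A\le5\mu$, and $\theta\log(5\mu)\le5\mu$ for $\mu\ge23$. The left side is thus at least
$$\Big(1+\frac\theta\mu\Big)\big(\mu-\log(5\mu)\big)\ge\mu+\log\mu+10-\log5>\mu+\log\mu+8.$$
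This is a contradiction, so $\pi$ fails.

**Few runs force bad guesses.** Draw the $\sigma_i$ independently and uniformly. A sample run visits $y_i$ with probability at most $\alpha e^{-Jx}/(2M)$. If no run visits $y_i$, then $\sigma_i$ is uniform given the data. Hence, if $n\le Me^{Jx}/(2v)$, the output of any algorithm satisfies
$$\mathbb E\zeta\le\frac{n\alpha e^{-Jx}}{2M}+\frac1A\le\frac1{2\mu}.$$
By Markov's inequality, $\zeta\le1/\mu$ with probability at least $1/2$. For some $\sigma$, the algorithm therefore fails with probability at least $1/2$. Since $Jx=K-\theta-x$,
$$n^*>\frac{Me^{Jx}}{2v}\ge\frac{S\,e^{(1-3/S)K-17}}{6v\mu^2}.$$
The result follows from $v\mu^2\le\lambda\kappa^3$. ∎

**Remark 1.** Let $\varepsilon\le v/2$, $\lambda\le1/4$, $\delta<1/2$, and $S\ge K$, and let $\kappa$ exceed an absolute constant. Propositions 1 and 3 then give
$$\log n^*=K+\log(S/\lambda)+O\big(\log K+\log\log(S/\delta)\big).$$

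**Remark 2.** An algorithm for $\lambda=0$ works for every $\lambda>0$. Letting $\lambda\to0$ in Proposition 3 shows that $n^*=\infty$ for $\lambda=0$, $\varepsilon<v$, $S\ge15$, and $\delta<1/2$. An additional parameter such as $\bar v$ in Proposition 2 is thus necessary.

**Remark 3.** Stationarity of $\sigma$ cannot be dropped. Merge the states $y_i$ into one, and give Player 2 a set of $M$ actions at $g_J$ that do not affect the transition. Let it choose $i$ uniformly at $g_J$ and play $\sigma_i$ at the merged state. The proof above then applies with $M$ arbitrarily large and the number of states fixed.

## 7 Numerical Examples

The table compares the exponent $2w$ in (1) with the optimal exponent $K$ for $v=v^*$. It shows only the exponents. The constant in Proposition 1 is large, and we have not optimized it.

| $v^*$ | $\varepsilon$ | $\lambda$ | $2w$ | $K$ |
|---|---|---|---|---|
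| 1 | 0.1 | 0.1 | 35.9 | 2.8 |
| 1 | 0.1 | 0.01 | 358.6 | 28.0 |
| 0.2 | 0.02 | 0.01 | 182.6 | 5.6 |
| 1 | 0 | 0.01 | not covered | 36.8 |

## 8 Conclusion

We showed that the offline learning problem of identity concealment games has sample complexity about $Se^K/\lambda$, with no dependence on the horizon or the number of actions. The exponent comes from a trade-off between continuing to deviate and giving up.

Some gaps remain. For $S\ge K$, our bounds differ by a factor of order $\kappa^5\log(S\kappa/\delta)$. For smaller $S$, they determine the exponent only within a factor $1-3/S$. We do not claim that Proposition 2 is optimal.

## References

[1] M. O. Karabag, M. Ornik, U. Topcu. Identity concealment games: How I learned to stop revealing and love the coincidences. arXiv:2105.05377.

[2] K. Ji, Q. Di, H. Zhao, Q. Zhao, Q. Gu. On the optimal sample complexity of offline multi-armed bandits with KL regularization. arXiv:2605.02141.

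[3] A. Liu. Offline KL-regularized reinforcement learning with stochastic transitions. arXiv:2611.17603.

[4] C. Chen, Y. Zhang, X. Liu, Z. Xie, S. D. Liu, N. Jiang. Offline two-player zero-sum Markov games with KL regularization. arXiv:2605.13025.

[5] S. Chatterjee, P. Diaconis. The sample size required in importance sampling. arXiv:1511.01437.

[6] A. Block, Y. Polyanskiy. The sample complexity of approximate rejection sampling with applications to smoothed online learning. arXiv:2302.04658.

[7] A. R. Karlin, M. S. Manasse, L. A. McGeoch, S. Owicki. Competitive randomized algorithms for nonuniform problems. *Algorithmica* 11, 1994.

[8] G. Li, L. Shi, Y. Chen, Y. Chi, Y. Wei. Settling the sample complexity of model-based offline reinforcement learning. arXiv:2204.05275.

[9] A. Agarwal, S. Kakade, L. F. Yang. Model-based reinforcement learning with a generative model is minimax optimal. *COLT*, 2020.

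[10] M. Zurek, Y. Chen. Bellman residual bracketing: Resolving the sample complexity of discounted and average-reward RL. arXiv:2611.19566.

[11] T. Ren, J. Li, B. Dai, S. S. Du, S. Sanghavi. Nearly horizon-free offline reinforcement learning. arXiv:2103.14077.

[12] R. Zhou, Z. Zhang, M. Fazel, S. S. Du. Asymptotically optimal regret for reinforcement learning without horizon dependence. arXiv:2607.19854.

[13] A. W. van der Vaart, J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.

[14] O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334, 2002.

## Appendix: Proofs of the Technical Results

The proof of Lemma 3 uses the following consequence of the standard peeling argument.

**Lemma 6.** *There is an absolute constant $C_1\ge10$ with the following property. Let $\mathcal F$ be a family of functions from a finite set to $[-1,1]$ that is totally ordered pointwise. Let $P_m$ be the empirical measure of $m$ independent draws from $P$, and let $\eta\in(0,1]$. Then*
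$$\xi=\frac{\eta m}{C_1}\sup_{f\in\mathcal F}\big(|P_mf-Pf|-\eta Pf^2\big)_+\quad\text{satisfies}\quad\mathbb Ee^{\xi}\le2.$$

*Proof.* Here $c$ denotes absolute constants. Let $\mathcal F_r=\{f\in\mathcal F:Pf^2\le r^2\}$ and $Z_r=\sup_{\mathcal F_r}|P_mf-Pf|$. We use two published results.

- A VC-subgraph class of bounded index with envelope $F$ satisfies $\mathbb E\sup|P_mf-Pf|\le c\sqrt{PF^2/m}$ [13, Theorems 2.6.7 and 2.14.1].
- With probability at least $1-e^{-y}$, we have $Z_r\le c(\mathbb EZ_r+r\sqrt{y/m}+y/m)$ [14].

The subgraphs of the functions in $\mathcal F_r$ are nested, so the index is at most $2$. If $\mathcal F_r$ is nonempty, its closure has a least and a greatest element, so it has an envelope with $PF^2\le2r^2$. Hence $\mathbb EZ_r\le cr/\sqrt m$.

Let $y\ge1$, and apply the second result with $r^2=2^j/(\eta^2m)$ and $y+j$, for $j=0,1,\dots$. With probability at least $1-2e^{-y}$, for all these $j$,
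$$\eta mZ_r\le c\big(2^{j/2}\sqrt{y+j}+y+j\big)\le2^{j-2}+c(y+j).$$
Given $f$, choose the least $j$ with $\eta^2mPf^2\le2^j$. Then $\eta^2mPf^2\ge2^{j-1}-1/2$, and
$$\eta m\big(|P_mf-Pf|-\eta Pf^2\big)\le c(y+j)-2^{j-2}+\tfrac12\le cy.$$
Thus $\Pr(C_1\xi>cy)\le2e^{-y}$ for $y\ge1$. The claim follows for large enough $C_1$. ∎

*Proof of Lemma 2.* Fix $s\in\mathcal T$. The number $X$ of visits to $s$ in one run is zero with probability $1-r_s$. Otherwise it is geometric with mean $g=d_s/r_s$. Hence $\mathbb EX^j\le j!\,r_sg^j$ for $j\ge1$. By the moment form of Bernstein's inequality, the number of visits in a batch lies in $[kd_s/2,\,3kd_s/2]$, except with probability $2e^{-kr_s/20}$.

If $kr_s\ge20\iota$, this holds for all three batches except with probability $6e^{-\iota}$. In that case, if $s\in\mathcal K$, then $kd_s/6\le m_s\le\lceil kd_s/2\rceil$, and each later batch has at least $\lceil kd_s/2\rceil$ visits.

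Chernoff's bound handles the rest. If $kr_s<20\iota$, then $s\in\mathcal K$ with probability at most $e^{-\iota}$. If $kr_s>80\iota$, then $s\notin\mathcal K$ with probability at most $e^{-\iota}$. A union bound over $s$ completes the proof. ∎

*Proof of Lemma 3.* The map $T$ is monotone and nonexpansive in the supremum norm. Its iterates from $0$ increase to $U$, and $U\le U'$ whenever $U'\ge0$ and $TU'\le U'$. For $u\in[0,H]$, let $T^u$ be $T$ with coordinate $s$ replaced by the constant $u$. Its least fixed point $U^u$ does not depend on the draws at $s$.

First, $U^u=U$ when $u=U(s)$. Indeed, $U$ is then a fixed point of $T^u$, so $U^u\le U$. This gives $(TU^u)(s)\le u$, hence $TU^u\le U^u$, and so $U\le U^u$.

Second, for $u'>u$, we have $T^{u'}(U^u+u'-u)\le U^u+u'-u$. Therefore $U^{u'}-u'\le U^u-u$.

Condition on the draws at the other states. For each action $a$, the functions
$$f_{a,u}(b)=\frac1H\sum_{s'}\mathcal P(s,a,b,s')\big(U^u(s')-u\big),\qquad u\in[0,H],$$
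form a fixed, totally ordered family with values in $[-1,1]$. Let $\xi_a$ be the corresponding variable from Lemma 6. By Markov's inequality, $\sum_aq(a)e^{\xi_a}\le e^\iota$ with probability at least $1-2e^{-\iota}$. On this event, (2) gives $\sum_ap(a)\xi_a\le KL(p\|q)+\iota$ for every $p$.

Now take $u=U(s)$ and average the bounds of Lemma 6 over $a\sim p$. By Jensen's inequality,
$$H^2\sum_{a,b}p(a)\sigma(s,b)f_{a,u}(b)^2\le E_{s,p}(U-u)^2,$$
and (6) follows. ∎

*Proof of Lemma 4.* Write $U=U_\mu$ and $\theta=\eta/\mu$. Fix $s\in\mathcal K$ and $p\in\mathcal D_s$ with $c_s(p)\le\mu$. Put $u=U(s)$ and $G=E_{s,p}(U-u)^2$. By (6) and the condition on $\Lambda$,
$$|\hat E_{s,p}U-E_{s,p}U|\le\theta G+\beta_s/2.\tag{10}$$
We absorb the term $\theta G$ with two quadratic changes of variable on $[0,\mu]$:
$$\phi_+(y)=y+2\theta y(2\mu-y),\qquad\phi_-(y)=y-\theta y(2\mu-y).$$
They satisfy $1\le\phi_+'\le2$ and $0\le\phi_-'\le1$, as well as
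$$(1-2\eta)y\le\phi_-(y)\le y\le\phi_+(y)\le(1+4\eta)y.$$

For (7), let $s\in\mathcal C_\mu$ and $p=p_\mu(s)$. Then $\hat E_{s,p}U-u=-c_s(p)-\beta_s$ and $c_s(p)\le\mu$. By (10),
$$E_{s,p}\phi_+(U)=\phi_+(u)+\phi_+'(u)(E_{s,p}U-u)-2\theta G\le\phi_+(u)-c_s(p)-\beta_s/2.$$
Sum this inequality along the run up to $\tau_\mu$. Since $\phi_+\ge0$ and $\min_s\beta_s>0$, we get $\mathbb E\tau_\mu<\infty$. At a non-winning exit state, $\phi_+(U)\ge\mu$, and $\pi_\mu$ pays nothing after exiting. This proves (7).

For (8), let $s\in\mathcal K$ and $p\in\mathcal D_s$. The fixed-point equation gives $\hat E_{s,p}U-u\ge-c_s(p)-\beta_s$. If $c_s(p)\le\mu$, then (10) yields
$$E_{s,p}\phi_-(U)=\phi_-(u)+\phi_-'(u)(E_{s,p}U-u)+\theta G\ge\phi_-(u)-c_s(p)-\tfrac32\beta_s.$$
If $c_s(p)>\mu$, the same inequality is trivial. Thus Lemma 1 applies to $\phi_-(U)$ with $b(s)=\frac32\beta_s$. By Lemma 2 and $\Lambda\ge80\iota$, its error term is at most $e^zS(9\Lambda+80\iota)/k\le10e^zS\Lambda/k$. ∎

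*Proof of Lemma 5.* Write $L=L_\mu$, $\tau=\tau_\mu$, and $E_s=E_{s,p_\mu(s)}$. For $s\in\mathcal C_\mu$, the fixed-point equation and (6) give
$$|E_sL-L(s)|\le\eta E_s(L-L(s))^2+\eta\beta_s/\mu.$$
Under $(\pi_\mu,\sigma)$, define
$$R=\mathbb E\sum_{t<\tau}|E_{s_t}L-L(s_t)|,\qquad G=\mathbb E\sum_{t<\tau}\big(L(s_{t+1})-L(s_t)\big)^2.$$
Both are finite since $\mathbb E\tau<\infty$, and $R\le\eta G+\eta Y_\mu/\mu$.

The value $L(s_\tau)$ is the indicator of a non-winning exit. Telescoping $L(s_t)$ gives $|\hat\ell_\mu-\ell_\mu|\le R$, and telescoping $L(s_t)^2$ gives $G\le\ell_\mu+2R$. As $\eta\le1/4$, it follows that $R\le2\eta(\ell_\mu+Y_\mu/\mu)$. By (7), $\mu\ell_\mu+Y_\mu\le2(1+4\eta)v\le4v$. Hence $R\le8\eta v/\mu$. ∎
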